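\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cost}{Cost}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathrm L}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inv}{^{-1}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
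\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{qu}[thm]{Question}
\newtheorem*{rmq}{Remark}

\title{The topological rank of $\LL^1$ full groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the $\LL^1$ full group of an ergodic transformation of finite entropy has topological rank $2$, which answers a question of Le Ma\^itre. For an arbitrary aperiodic transformation, the topological rank of the derived $\LL^1$ full group is the least $r\geq 2$ such that $\exp(h/(r-1))$ is integrable, where $h$ is the entropy of the ergodic components.

For a free ergodic action of finite Rokhlin entropy of a finitely generated group of fixed price $c$, the derived $\LL^1$ full group has topological rank $\lfloor c\rfloor+1$. Finally, for free ergodic $\Z^d$-actions with $d\geq2$, the topological abelianization of the $\LL^1$ full group is $\R^d$, and the whole group has topological rank $d+1$ when the entropy is finite.
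\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Topological rank and entropy}

Let $T$ be an aperiodic measure-preserving transformation of a standard probability space $(X,\mu)$. Its \textbf{$\LL^1$ full group} $[T]_1$, introduced by Le Ma\^itre \cite{LM18}, consists of the transformations $x\mapsto T^{c(x)}(x)$ in $\Aut(X,\mu)$ with $c$ integrable. It is a Polish group, and the closure $[T]_1'$ of its commutator subgroup is the \textbf{derived $\LL^1$ full group}. We write $\rk G$ for the \textbf{topological rank} of a topological group $G$, that is, the least size of a set generating a dense subgroup.

The main theorem of \cite{LM18} says that for ergodic $T$, the ranks of $[T]_1$ and $[T]_1'$ are finite exactly when $T$ has finite entropy. Le Ma\^itre asked whether $\rk [T]_1$ is then always $2$, and raised the possibility of a formula relating rank and entropy \cite[Sec.~5.4]{LM18}. The value $2$ was obtained for irrational rotations in \cite{LM18} and for rank one transformations in \cite{LM21}. These all have entropy zero. We settle the general case.

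\begin{thm}\label{thm:ergodic}
Let $T$ be ergodic of finite entropy. Then $\rk[T]_1=\rk[T]_1'=2$. Moreover, there is $U\in[T]_1$ of finite order such that $T$ and $U$ generate a dense subgroup of $[T]_1$.
\end{thm}

A formula involving entropy does appear once ergodicity is dropped. Let $(\mu_x)_{x\in X}$ be the ergodic decomposition of $\mu$, and let $h_x$ be the entropy of $T$ with respect to $\mu_x$.

\begin{thm}\label{thm:formula}
Let $T$ be aperiodic. With the convention $\min\emptyset=\infty$, we have
\[
\rk[T]_1'=\min\Big\{r\geq 2:\ \int_X e^{h_x/(r-1)}\,d\mu(x)<\infty\Big\}.
\]
If $T$ has finite entropy and a finite number $k$ of ergodic components, then $\rk[T]_1=\max(2,k)$. Otherwise $\rk[T]_1=\infty$.
\end{thm}

Every integer $r\geq2$ thus occurs as the rank of some $[T]_1'$: take components of entropy $n$ with weights proportional to $e^{-n/(r-3/2)}$. For comparison, the derived $\LL^1$ full group of a free flow always has rank $2$, by a theorem of Le Ma\^itre and Slutsky \cite{LMS}.

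\subsection{Actions of finitely generated groups}

The groups $[\Gamma]_1$ and $[\Gamma]_1'$ are defined in the same way for a measure-preserving action of a finitely generated group $\Gamma$. It is shown in \cite{LM21} that for an ergodic action, $\rk[\Gamma]_1'$ is finite if and only if the Rokhlin entropy is finite. We determine this rank in terms of cost. Let $\Cost^*(\Gamma)$ be the cost of the Bernoulli shift on $\{0,1\}^\Gamma$. By \cite{AW}, this is the largest cost of a free $\Gamma$-action, and it is the cost of every nontrivial Bernoulli shift.

\begin{thm}\label{thm:cost}
Consider a free ergodic action of finite Rokhlin entropy of an infinite finitely generated group $\Gamma$, with orbit equivalence relation $\cR$. Let $G$ be a closed subgroup of $[\Gamma]_1$ containing $[\Gamma]_1'$, and put $a=\rk(G/[\Gamma]_1')$. Then
\[
\max\big(\lfloor\Cost(\cR)\rfloor+1,\,a\big)\leq\rk G\leq\max\big(\lfloor\Cost^*(\Gamma)\rfloor+1,\,a\big).
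\]
If the action has spectral gap, the first inequality is an equality. In particular,
\[
\rk[\Gamma]_1'=\lfloor\Cost(\cR)\rfloor+1
\]
if $\Gamma$ has fixed price, if the action is a Bernoulli shift, or if it has spectral gap.
\end{thm}

So $\rk[\Gamma]_1'$ equals $2$ for amenable groups and $k+1$ for the free group $\mathbb F_k$. The last formula is the one proved in \cite{LM14} for the full group $[\cR]$ of any ergodic relation. In the $\LL^1$ setting some hypothesis is needed. We show in Section \ref{sec:further} that the formula fails for non-free actions, and that it fails for some free actions as soon as one finitely generated group does not have fixed price. Such a group was recently announced in \cite{OAI}.

To pass from $[\Gamma]_1'$ to $[\Gamma]_1$ one must know the topological abelianization. In \cite{LM21} it is left open, even for $\Z^2$, whether this quotient is ever topologically finitely generated. For $\Z^d$-actions, integrating cocycles gives the \textbf{index map} $I:[\Z^d]_1\to\R^d$. It is asked in \cite[Sec.~5.4]{LM18} whether $I$ takes values in $\Z^d$ when the generators act ergodically, and whether its kernel is $[\Z^d]_1'$. The answers are no and yes.

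\begin{thm}\label{thm:Zd}
Consider a free ergodic $\Z^d$-action with $d\geq2$. The index map induces a topological isomorphism $[\Z^d]_1/[\Z^d]_1'\to\R^d$. The rank of $[\Z^d]_1$ is $d+1$ if the entropy is finite, and is infinite otherwise.
\end{thm}

\subsection{Outline}

After the preliminaries, Section \ref{sec:generators} gives the construction behind all our upper bounds. We cut the orbits into finite columns and record the name of each column in $r-1$ permutations of its points. A column of height $n$ has exponentially many possible names, while there are roughly $(n!)^{r-1}$ ways to record one. This is the count in Hall's theorem on generators of powers of simple groups \cite{Hall}. Names are read back by taking commutators of $3$-cycles, a technique of Matui \cite{Matui} and Nekrashevych \cite{Nek}. The device of merging two generators with disjoint supports and coprime orders comes from \cite{LM14}.

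Section \ref{sec:Z} treats $\Z$-actions. Section \ref{sec:groups} proves Theorem \ref{thm:cost}, by showing that the orbit relation is generated by few finite subrelations of bounded diameter. Section \ref{sec:Zd} deals with $\Z^d$, and Section \ref{sec:further} contains counterexamples and questions.

\section{Preliminaries}

\subsection{Notation and known results}

Null sets are neglected, and $\sigma$-algebras contain the null sets. The group $\Gamma$ is infinite and finitely generated, with word length $\abs\cdot$ and balls $B_R$. Until Section \ref{sec:further} it acts freely on $(X,\mu)$, preserving $\mu$, with orbit relation $\cR$. We put $\dist(x,\gamma x)=\abs\gamma$. An element $g$ of the full group $[\cR]$ has a \textbf{cocycle} $c_g:X\to\Gamma$, defined by $g(x)=c_g(x)x$. It belongs to $[\Gamma]_1$ when $\norm g:=\int\abs{c_g}\,d\mu$ is finite. The metric $\norm{gh\inv}$ on $[\Gamma]_1$ is complete. We write $g_A$ for the transformation induced by $g$ on $A$, extended by the identity.

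A subrelation of $\cR$ is \textbf{bounded} if its classes have uniformly bounded diameter. A set $Z$ is \textbf{$R$-separated} if distinct points of $Z$ are at distance more than $R$, and \textbf{$R$-dense} if $B_RZ=X$. Every Borel set has a maximal $R$-separated Borel subset, and every Borel graph of bounded degree has a finite Borel coloring (see \cite{KM}).

We use the following facts from \cite[Sec.~3 and 4]{LM18}; for (F4) see also \cite[Sec.~2]{LM21}.
\begin{enumerate}[(F1)]
\item Every periodic element of $[\Gamma]_1$ lies in $[\Gamma]_1'$.
\item If $g\in[\Gamma]_1$, then $g_A\in[\Gamma]_1$. If $A$ meets every nontrivial $g$-orbit, then $g_A\inv g$ is periodic, so $g_A\equiv g$ modulo $[\Gamma]_1'$.
\item Every closed normal subgroup of $[\Gamma]_1'$ consists of all the elements of $[\Gamma]_1'$ supported in some $\Gamma$-invariant set.
\item The inclusion of $[\Gamma]_1$ in $[\cR]$ is continuous for the uniform metric on $[\cR]$, and $[\Gamma]_1'$ is dense in $[\cR]$.
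\item For ergodic $T$, the map $g\mapsto\int c_g\,d\mu$ induces an isomorphism $[T]_1/[T]_1'\to\Z$.
\end{enumerate}

We also need the following results.
\begin{itemize}
\item An aperiodic Borel automorphism whose invariant probability measures all have entropy less than $\log k$ has a $k$-set generator \cite[Cor.~1.2]{Hoc}.
\item An ergodic action of finite Rokhlin entropy has a finite generating partition \cite{Sew}.
\item If $\cR$ is ergodic, then $\rk[\cR]=\lfloor\Cost(\cR)\rfloor+1$ \cite{LM14}. In particular $\cR$ is generated by that many transformations.
\item If $A$ meets every class, the normalized restriction of $\cR$ to $A$ has cost $1+(\Cost(\cR)-1)/\mu(A)$. Cost is additive on free products of relations of finite cost \cite{Gab}.
\item Ekeland's principle \cite{Eke}: if $F\geq0$ is continuous on a complete metric space $(M,\delta)$ and $\eta>0$, there is $a\in M$ such that $F(a)\leq F(a')+\eta\,\delta(a,a')$ for all $a'\in M$.
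\end{itemize}

\subsection{Cocycles and dense subgroups}

\begin{lem}\label{lem:cocycle}
Let $\cA$ be a sub-$\sigma$-algebra, and let $\Lambda\leq[\cR]$ be generated by finitely many elements with $\cA$-measurable cocycles.
\begin{enumerate}[(1)]
\item If $\cA$ is $\Gamma$-invariant, then it is $\Lambda$-invariant.
\item If $\cA$ is $\Lambda$-invariant, then all elements of $\Lambda$ have $\cA$-measurable cocycles. If in addition $\Lambda$ generates $\cR$, then $\cA$ is $\Gamma$-invariant.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), use $vA=\bigcup_\gamma\gamma(A\cap\{c_v=\gamma\})$ and $v\inv A=\bigcup_\gamma(\{c_v=\gamma\}\cap\gamma\inv A)$. The first part of (2) follows from the identities $c_{vw}=(c_v\circ w)c_w$ and $c_{v\inv}=(c_v\circ v\inv)\inv$. The second follows from $\gamma A=\bigcup_{w\in\Lambda}w(A\cap\{c_w=\gamma\})$.
\end{proof}

\begin{lem}\label{lem:dense}
Let $\Lambda\leq[\Gamma]_1$ be a countable group whose closure contains $[\Gamma]_1'$. Then $\Lambda$ generates $\cR$, and the supports of its elements separate the points of a conull set.
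\end{lem}
\begin{proof}
By (F4), $\Lambda$ is dense in $[\cR]$, which gives the first assertion. Every Borel set is the support of an element of $[\cR]$, so the supports of elements of $\Lambda$ are dense in the measure algebra. Approximate a countable separating family with summable errors and apply the Borel--Cantelli lemma.
\end{proof}

\section{A construction of topological generators}\label{sec:generators}

\subsection{Castles}

\begin{df}
A \textbf{castle} is a finite Borel subrelation of $\cR$ together with a Borel linear order on each class, such that the diameter of the class of $x$ is an integrable function of $x$. The classes are called \textbf{columns}.
\end{df}

The \textbf{base} $Y$ is the set of first points of the columns. For $y\in Y$ we list its column as $y=y_1,y_2,\dots,y_{n(y)}$ and call $n(y)$ its \textbf{height}. The points $y_j$ form the $j$-th \textbf{level}. We write $Y^n$ and $Y^{\geq n}$ for the sets where the height is $n$ and at least $n$. For $A\subseteq Y^{\geq j}$ we put $A[j]=\{y_j:y\in A\}$.

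Given $A\subseteq Y^{\geq n}$ and $\alpha\in\Sym(n)$, let $\alpha^A$ map $y_j$ to $y_{\alpha(j)}$ for $y\in A$ and $j\leq n$, and fix all other points. We write $\Alt(n)^A$ for the group of these maps with $\alpha$ even. Finally, $S$ is the transformation which maps $y_j$ to $y_{j+1}$ for $j<n(y)$, and $y_{n(y)}$ to $y_1$.

By (F1), every transformation preserving each column lies in $[\Gamma]_1'$. For such transformations, almost everywhere convergence of the cocycles implies convergence in $[\Gamma]_1$, by dominated convergence.

\begin{lem}\label{lem:base}
If the heights are bounded, every coset of $[\Gamma]_1'$ in $[\Gamma]_1$ contains an element supported in $Y$.
\end{lem}
\begin{proof}
Let $g\in[\Gamma]_1$, and let $X_j$ be the union of the $g$-orbits whose lowest level is the $j$-th. Then $g$ is the finite product of the $g_{X_j}$. By (F2), $g_{X_j}$ is congruent to an element supported in the $j$-th level. The conjugate of that element by $S^{1-j}$ is supported in $Y$.
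\end{proof}

\subsection{Recording names in permutations}

\begin{prop}\label{prop:main}
Let $r\geq2$ and let $q\geq5$ be prime. Suppose we have a castle with base $Y$, elements $v_1,\dots,v_r\in[\Gamma]_1$, a countable generating partition $\cP$ of $X$, and a countable partition $\cQ$ of $Y$, with the following properties.
\begin{enumerate}[(a)]
\item The elements $v_1,\dots,v_r$ generate $\cR$, the map $v_1$ preserves each column, and $v_2,\dots,v_r$ have finite order prime to $q$.
\item The $\cQ$-atom of $y$ determines $n(y)$ and the permutation of $\{1,\dots,n(y)\}$ induced by $v_1$. For each $j$ it also determines the $\cP$-atom of $y_j$ and the values $c_{v_k}(y_j)$, $1\leq k\leq r$.
\item For each height $n$ which occurs, there is $m_n$ with $3\leq m_n\leq n-q-5$ such that $v_2,\dots,v_r$ fix the first $q+4+m_n$ points and the last point of each column of height $n$, and $Y^n$ contains at most $((m_n-2)!)^{r-1}$ atoms of $\cQ$.
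\end{enumerate}
Let $g_1,\dots,g_r\in[\Gamma]_1$ be supported in $Y$. Then there are $s_k\in g_k[\Gamma]_1'$, with $s_1=g_1S$, such that the closure of $\langle s_1,\dots,s_r\rangle$ contains $[\Gamma]_1'$.
\end{prop}

\begin{proof}
Put $J_n=\{q+5,\dots,q+4+m_n\}$. One of $m_n$ and $m_n-1$ is prime to $q$. Counting cycles of that length, we see that $\Sym(J_n)$ has at least $(m_n-2)!$ elements of order prime to $q$. So we can assign to the atoms $Q\subseteq Y^n$ pairwise distinct tuples $(\pi_{2,Q},\dots,\pi_{r,Q})$ of such elements. Let $\pi_k$ act by $\pi_{k,Q}$ on the columns over $Q$.

Let $\sigma=(1\,2\cdots q)^Y$, and let $\tau$ exchange $y_{q+4}$ and $y_{n(y)}$ for every $y\in Y$. Let $\tilde g_k=S^{q+1}g_kS^{-q-1}$, which is supported in $Y[q+2]$. Define
\[
u_2=\tau\pi_2v_2\tilde g_2,\qquad u_k=\pi_kv_k\tilde g_k\quad(k\geq3),
\]
\begin{equation}\label{eq:gens}
s_1=g_1S,\qquad s_2=\sigma u_2,\qquad s_k=u_k\quad(k\geq3).
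\end{equation}
For $k\geq2$ the factors of $s_k$ have disjoint supports, and $u_k$ fixes the first four levels pointwise. By (F1) we have $s_k\in g_k[\Gamma]_1'$ for all $k$. Note that $s_1(y_j)=y_{j+1}$ for $j<n(y)$, and that $s_1$ maps the last points of the columns into $Y$. Let $G$ be the closure of $\langle s_1,\dots,s_r\rangle$.

\medskip\noindent\emph{Step 1: $G$ contains $\Alt(q+1)^Y$ and $u_2,\dots,u_r$.}
Put $e=\tau\pi_2v_2$. Choose integers $k_j\equiv1\pmod q$ such that $k_j$ is divisible by every integer at most $j$ which is prime to $q$. For large $j$ we have $e^{k_j}=\pi_2^{k_j}$, so $e^{k_j}\to\id$. Writing $g'$ for $s_1gs_1\inv$, the group $G$ contains
\[
a_j=s_2^{k_j}=\sigma e^{k_j}\tilde g_2^{k_j}\quad\text{and}\quad a_j'=\sigma'(e')^{k_j}(\tilde g_2')^{k_j},
\]
where $\sigma'=(2\,3\cdots q+1)^Y$. The maps $\tilde g_2$ and $\tilde g_2'$ are supported in $Y[q+2]$ and $Y[q+3]$ respectively. These two levels are fixed pointwise by $\sigma,\sigma',e,e'$. So for every word $w$ in the commutator subgroup of $\mathbb F_2$,
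\[
w(a_j,a_j')=w\big(\sigma e^{k_j},\sigma'(e')^{k_j}\big)\longrightarrow w(\sigma,\sigma').
\]
The cycles $(1\cdots q)$ and $(2\cdots q+1)$ are even. The group they generate is $2$-transitive and contains the $3$-cycle $(2\cdots q+1)(1\cdots q)\inv$, so it is $\Alt(q+1)$. This group is perfect, hence $\Alt(q+1)^Y\leq G$. Thus $\sigma\in G$, and $u_2\in G$.

\medskip\noindent\emph{Step 2: a $\sigma$-algebra on the base.}
Let $\cB$ be the family of sets $A\subseteq Y$ with $\Alt(5)^A\leq G$. It contains $Y$, so it is stable under complements. It is stable under intersections, because $[\alpha^A,\beta^B]=[\alpha,\beta]^{A\cap B}$ and $\Alt(5)$ is perfect. It is stable under increasing unions, because $G$ is closed. So $\cB$ is a $\sigma$-algebra. If $A\in\cB$ and $A\subseteq Y^{\geq n}$, then conjugating $(1\,2\,3)^A$ by $s_1,\dots,s_1^{n-3}$ shows that $\Alt(n)^A\leq G$.

\begin{claim}
Let $u\in G$ fix the first four levels pointwise. Let $i,j\geq5$, and let $A,B\in\cB$ with $A\subseteq Y^{\geq i}$ and $B\subseteq Y^{\geq j}$. Then $C=\{z\in B:z_j\in u(A[i])\}$ belongs to $\cB$.
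\end{claim}

Consider the elements $a=u(1\,2\,i)^Au\inv$ and $b=(3\,4\,j)^B$ of $G$. Their nontrivial cycles are $(y_1\,y_2\,u(y_i))$ for $y\in A$, and $(z_3\,z_4\,z_j)$ for $z\in B$. Two such cycles meet only when $u(y_i)=z_j$. In that case their union is an orbit of $\langle a,b\rangle$, on which $a$ and $b$ act as the generators $(1\,2\,5)$ and $(3\,4\,5)$ of $\Alt(5)$. On every other orbit, $a$ or $b$ acts trivially.

Choose a word $w$ in the commutator subgroup of $\mathbb F_2$ which takes the value $(3\,4\,5)$ on these two generators. Then $(3\,4\,j)^C=w(a,b)\in G$. Conjugating by $\Alt(j)^B$ gives $\Alt(j)^C\leq G$, which proves the claim.

\medskip\noindent\emph{Step 3: $\cB$ contains $\cQ$.}
The map $u_2$ sends $Y[q+4]$ onto the set of last points of the columns. Suppose $n\geq5$ and $Y^{\geq n}\in\cB$. The claim with $u=u_2$, $A=Y$, $i=q+4$, $B=Y^{\geq n}$ and $j=n$ gives $Y^n\in\cB$, hence $Y^{\geq n+1}\in\cB$. As $Y^{\geq5}=Y$, all the sets $Y^n$ lie in $\cB$.

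Now apply the claim with $u=u_k$, $A=B=Y^n$ and $i,j\in J_n$. It shows that $\cB$ contains the union of the atoms $Q\subseteq Y^n$ with $\pi_{k,Q}(i)=j$. The tuples are distinct, so each atom is a finite intersection of such sets.

\medskip\noindent\emph{Step 4: $\cB$ contains all Borel subsets of $Y$.}
Let $\cA$ be the $\sigma$-algebra of sets $D\subseteq X$ such that $\{y\in Y^{\geq j}:y_j\in D\}\in\cB$ for all $j$. It is generated by the sets $A[i]$ with $A\in\cB$ and $A\subseteq Y^{\geq i}$. By (b) and Step 3, $\cA$ contains $\cP$, the cocycles $c_{v_k}$ are $\cA$-measurable, and $\cA$ is invariant under $v_1^{\pm1}$.

By the claim, $\cA$ is invariant under $u_k^{\pm1}$ for $k\geq2$. Since $v_k^{\pm1}$ agrees with $u_k^{\pm1}$ on $\supp v_k\in\cA$, it is also invariant under $v_k^{\pm1}$. By Lemma \ref{lem:cocycle}, $\cA$ is $\Gamma$-invariant. It contains a generating partition, so it contains all Borel sets.

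\medskip\noindent\emph{Step 5: conclusion.}
Let $G_0\leq G$ be the countable group generated by $u_2,\dots,u_r$ and the groups $\Alt(n)^{A\cap Y^n}$, where $A$ ranges over a countable algebra separating points. Let $O$ be a $\Gamma$-orbit, and let $K$ be the closure of the image of $G_0$ in $\Sym(O)$ for pointwise convergence. Then $K$ contains the alternating group of each column of $O$. Conjugating by $u_k$, we see that it also contains the $3$-cycle $(y_1\,y_2\,v_k(x))$ whenever $k\geq2$ and $x\in\supp v_k$ lies in the column of $y$.

The alternating groups of two intersecting finite sets of size at least $3$ generate the alternating group of their union. So by (a), $K$ contains all even finitely supported permutations of $O$. Hence $G_0$ is $3$-transitive on almost every orbit.

Let $g\in[\Gamma]_1$ have order $3$, and let $D$ be a fundamental domain for $g$ on its support. By $3$-transitivity we can partition $D$ into sets $D_w$, $w\in G_0$, such that each $x\in D_w$ satisfies $(x,gx,g^2x)=(wy_1,wy_2,wy_3)$ for some $y\in Y$. The part of $g$ supported on the orbits through $D_w$ is $w(1\,2\,3)^{w\inv D_w}w\inv$, which lies in $G$ by Step 4. By dominated convergence, $g\in G$.

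The elements of order $3$ topologically generate a closed normal subgroup of $[\Gamma]_1'$. It contains $(1\,2\,3)^Y$, whose support meets every orbit. By (F3) it is all of $[\Gamma]_1'$.
\end{proof}

\section{\texorpdfstring{$\Z$}{Z}-actions}\label{sec:Z}

\subsection{The upper bound}

\begin{lem}\label{lem:upper}
Let $T$ be aperiodic, let $r\geq2$, and suppose $e^{h_x/(r-1)}$ is integrable. Then the hypotheses of Proposition \ref{prop:main} hold for a castle with $T=T_YS$. If $h_x$ is bounded, the heights are bounded and $\cQ$ is finite.
\end{lem}
\begin{proof}
For $k\geq1$, consider the invariant set $X_k=\{x:k-1\leq h_x/(r-1)<k\}$. By Hochman's theorem, $X_k$ has a generating partition with at most $e^{(r-1)(k+1)}$ atoms. Together these form a countable generating partition $\cP$ of $X$.

Put $N_k=\lceil100e^k\rceil$, and let $Y\cap X_k$ be a maximal $(N_k-1)$-separated subset of $X_k$. Let $n(y)$ be the return time to $Y$, and put $y_j=T^{j-1}y$. On $X_k$ the heights lie in $[N_k,2N_k)$. Since $N_k\leq101e\cdot e^{h_x/(r-1)}$ on $X_k$, this is a castle, and clearly $T=T_YS$. The intervals $[N_k,2N_k)$ are disjoint, so the height of a column determines $k$.

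Let $v_1=S$. Let $v_2$ be the involution exchanging $y_{n(y)-1}$ and $z_{n(z)-2}$, where $y\in Y$ and $z=T_Y(y)$. Let the other $v_k$ be trivial, and take $q=5$. Then $v_2\in[T]_1$, and (a) holds because $v_2$ links each column to the next.

Let $\cQ$ record $n(y)$, $n(T_Yy)$ and the $\cP$-atoms of $y_1,\dots,y_{n(y)}$, so that (b) holds. Put $m_n=n-12$. For $n\in[N_k,2N_k)$ we have $e^{k+1}\leq en/100$, and there are at most $n$ choices for $n(T_Yy)$. So $Y^n$ contains at most $\big(n(en/100)^n\big)^{r-1}$ atoms. For $n\geq100$ we have $n^{15}\leq(100/e^2)^n$, whence
\[
n(en/100)^n\leq n^{-14}(n/e)^n\leq(n-14)!=(m_n-2)!.
\]
This gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ergodic}]
Both groups are nonabelian, so their ranks are at least $2$. Apply Lemma \ref{lem:upper} and Proposition \ref{prop:main} with $r=2$. Taking $g_1=g_2=\id$ gives two topological generators of $[T]_1'$. Taking $g_1=T_Y$ and $g_2=\id$ gives $s_1=T$, and by \eqref{eq:gens} the element $U=s_2=\sigma\tau\pi_2v_2$ has finite order. The closure of $\langle T,U\rangle$ contains $[T]_1'$ and $T$, so it is $[T]_1$ by (F5).
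\end{proof}

\subsection{The lower bound}

An integer-valued function $c$ with $\int\abs c\leq a$ has Shannon entropy
\begin{equation}\label{eq:gibbs}
H(c)\leq1+\log(1+2a).
\end{equation}
This is Gibbs' inequality for the weights $e^{-\abs k/a}$, whose sum is at most $1+2a$. Applied directly to $r$ generators of norm at most $m$, it would bound the entropy by about $r\log m$. We gain one factor $\log m$ by shuffling the orbits at random. This adds entropy, but it hardly changes the norms.

\begin{lem}\label{lem:lower}
Let $T$ be aperiodic, and let $s_1,\dots,s_r\in[T]_1$ have norm at most $m$, where $m\geq2$ is an integer. Suppose that $\Lambda=\langle s_1,\dots,s_r\rangle$ has the same orbits as $T$, and that the supports of its elements separate the points of a conull set. Then
\[
h(T)\leq(r-1)\log m+3r+2.
\]
\end{lem}
\begin{proof}
Let $\Omega=\Sym(m)^\Z\times\{1,\dots,m\}$ carry the uniform product measure. Define $V(\xi,j)=(\xi,j+1)$ for $j<m$, and let $V(\xi,m)$ be the shift of $\xi$ paired with $1$. By Abramov's formula, $h(V)=\frac1m\log m!\geq\log m-1$.

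Put $\tilde T=T\times V$. Its orbits are cut into blocks of length $m$, and each block is labelled by a permutation $\xi_0$. Let $\kappa\in[\tilde T]_1$ permute each block according to its label, so that $c_\kappa=\xi_0(j)-j$. For $w\in\Lambda$, let $\tilde w\in[\tilde T]_1$ have cocycle $c_w(x)$, and put $w'=\kappa\tilde w\kappa\inv$. Then $w\mapsto w'$ is a homomorphism and $\norm{s_k'}\leq3m$.

Let $\cA$ be the $\tilde T$-invariant $\sigma$-algebra generated by the set $\{j=1\}$ and the cocycles of $s_1',\dots,s_r'$. We show that it contains all Borel sets. By Lemma \ref{lem:cocycle}, each $c_{w'}$ is $\cA$-measurable. So $\cA$ contains $\supp w'=\kappa(\supp w\times\Omega)$, and therefore contains $\kappa(A\times\Omega)$ for every Borel $A\subseteq X$.

The map $T'=\kappa\tilde T\kappa\inv$ agrees with $w'$ on $\kappa(\{c_w=1\}\times\Omega)$, and these sets cover the space. Hence $c_{T'}$ is $\cA$-measurable. Now $T'$ runs through a block with label $\xi_0$ in the order $\xi_0(1),\dots,\xi_0(m)$ and then leaves it. So the label can be read from $c_{T'}$, and the projection to $\Omega$ is $\cA$-measurable. In particular $c_\kappa$ is $\cA$-measurable. By Lemma \ref{lem:cocycle}, $\cA$ is invariant under $\kappa^{\pm1}$, so it contains all the sets $A\times\Omega$ as well.

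The Kolmogorov--Sinai theorem and \eqref{eq:gibbs} now give
\[
h(T)+\log m-1\leq h(\tilde T)\leq\log2+r(1+\log7m),
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
If $e^{h_x/(r-1)}$ is integrable, Lemma \ref{lem:upper} and Proposition \ref{prop:main} with all $g_k=\id$ give $\rk[T]_1'\leq r$.

Conversely, suppose that $s_1,\dots,s_r\in[T]_1$ generate a group whose closure contains $[T]_1'$. Then $r\geq2$. By Lemma \ref{lem:dense}, Lemma \ref{lem:lower} applies to almost every $\mu_x$, with $m(x)=2+\lceil\sum_k\int\abs{c_{s_k}}\,d\mu_x\rceil$. Thus $e^{h_x/(r-1)}$ is at most a constant multiple of the integrable function $m(x)$. This proves the formula. It also shows that $T$ has finite entropy when $\rk[T]_1$ is finite.

Next suppose that $s_1,\dots,s_r$ topologically generate $[T]_1$. By (F5), the formula $I_x(g)=\int c_g\,d\mu_x$ defines a continuous homomorphism from $[T]_1$ to the integer-valued functions in $\LL^1(X,\mu)$. It maps $T_A$ to $1_A$ for each invariant set $A$. So every such $1_A$ is constant on the atoms of the countable invariant partition given by $(I_x(s_1),\dots,I_x(s_r))$. These atoms are therefore ergodic. Any $k$ of them give a continuous surjection $[T]_1\to\Z^k$, so there are at most $r$ of them.

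Finally, let $T$ have finite entropy and ergodic components $A_1,\dots,A_k$. By (F2) and (F5), the elements $T_{Y\cap A_i}$ generate $[T]_1/[T]_1'\cong\Z^k$. Use them as the $g_i$ in Proposition \ref{prop:main}, with $r=\max(2,k)$ and $g_2=\id$ if $k=1$. This gives $\rk[T]_1\leq\max(2,k)$.
\end{proof}

\section{Actions of finitely generated groups}\label{sec:groups}

The following proposition replaces the explicit castle of Lemma \ref{lem:upper}.

\begin{prop}\label{prop:bounded}
Consider a free $\Gamma$-action and an integer $r$. Suppose that $r>\Cost^*(\Gamma)$, or that the action has spectral gap and $r>\Cost(\cR)$. Then $\cR$ is generated by $r$ bounded subrelations $\cE_1,\dots,\cE_r$ such that each $\cE_1$-class contains a point which is a singleton for all of $\cE_2,\dots,\cE_r$.
\end{prop}

Note that $r\geq2$, since the cost is at least $1$. It is easy to obtain such subrelations up to an error of small measure. To remove the error with edges of bounded length, we need the error set to be sparse everywhere, and not only small.

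\subsection{Two applications of Ekeland's principle}

Let $\Omega=\{0,1\}^\Gamma$ carry the uniform product measure $\nu$ and the action $(\delta\omega)(\gamma)=\omega(\gamma\delta)$. The first lemma builds on the random coloring argument of Ab\'ert and Weiss \cite{AW}. See \cite{Ber} for other uniform versions of their theorem.

\begin{lem}\label{lem:sparse}
Let $\eta>0$ and let $W\subseteq\Omega$ be clopen with $\nu(W)\leq\eta$. For every free action on $(X,\mu)$ there are an equivariant Borel map $\phi:X\to\Omega$ and $R\geq1$ such that $\mu(A)\leq3\eta\,\mu(B_RA)$ for all Borel $A\subseteq\phi\inv(W)$.
\end{lem}
\begin{proof}
For $D\subseteq X$ put $\phi_D(x)(\gamma)=1_D(\gamma x)$ and $W_D=\phi_D\inv(W)$. There is $L\geq1$ such that whether $x\in W_D$ depends only on $D\cap B_Lx$. So $D\mapsto\mu(W_D)$ is continuous on the measure algebra. By Ekeland's principle there is $D$ with
\begin{equation}\label{eq:ekeland}
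\mu(W_D)\leq\mu(W_{D'})+\eta\,\mu(D\bigtriangleup D')\quad\text{for all }D'.
\end{equation}

Partition $X$ into finitely many $2L$-separated Borel sets. Let $E$ be the union of a random subfamily, each set being kept independently with probability $1/2$. By freeness, each $x$ lies in $W_E$ with probability $\nu(W)$.

Let $A\subseteq W_D$ and put $A_j=B_{jL}A$. For $j\geq1$, take $D'=(D\setminus A_j)\cup(E\cap A_j)$. The set $W_{D'}$ agrees with $W_D$ outside $A_{j+1}$, and with $W_E$ on $A_{j-1}$. Taking expectations in \eqref{eq:ekeland} gives
\[
\mu(A)\leq\mu(W_D\cap A_{j+1})\leq\eta\mu(A_{j-1})+\mu(A_{j+1}\setminus A_{j-1})+\eta\mu(A_j).
\]
Averaging over $1\leq j\leq J$ yields $\mu(A)\leq(2\eta+2/J)\mu(A_{J+1})$. Take $J\geq2/\eta$ and $\phi=\phi_D$.
\end{proof}

The second lemma is a one-sided form of the matching theorem of Lyons and Nazarov \cite{LN}, and uses their augmenting path argument.

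\begin{lem}\label{lem:matching}
Let $U,V\subseteq X$ be Borel and $k,R\geq1$. Suppose that $\mu(V\cap B_RA)\geq2k\mu(A)$ for all Borel $A\subseteq U$. Then there is a Borel injection $f:U\times\{1,\dots,k\}\to V$ with $\dist(x,f(x,i))\leq R$.
\end{lem}
\begin{proof}
Give $\tilde U=U\times\{1,\dots,k\}$ the product $\tilde\mu$ of $\mu$ with counting measure. Its total mass is at most $1$. Join $(x,i)$ to the points of $V\cap B_Rx$. The set $N(A)$ of neighbors of any $A\subseteq\tilde U$ then has measure at least $2\tilde\mu(A)$.

The Borel partial matchings form a complete metric space, the distance being the measure of the subset of $\tilde U$ on which they differ. Let $a(f)$ be the measure of the unmatched subset of $\tilde U$. Let $f$ be given by Ekeland's principle for the function $\sqrt{a(\cdot)}$ and $\eta=1/5$, and suppose that $a=a(f)>0$.

Let $A_0$ be the unmatched set and put $A_{n+1}=A_0\cup f\inv(N(A_n))$. As long as $N(A_n)$ lies in the range of $f$, we have $\tilde\mu(A_{n+1})\geq2\tilde\mu(A_n)$. So this inclusion fails for some $n\leq\log_2(1/a)$. Hence a non-null set of points ends an augmenting path with at most $n+1$ vertices in $\tilde U$.

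The degrees are bounded, so we can select a Borel family of disjoint such paths whose starting points have measure $t>0$. Switching $f$ along them lowers $a$ by $t$, and moves $f$ by at most $(n+1)t$. Therefore
\[
\frac t{2\sqrt a}\leq\sqrt a-\sqrt{a-t}\leq\frac t5\big(1+\log_2(1/a)\big).
\]
This is impossible, since $\sqrt a\,(1+\log_2(1/a))\leq2$ for $0<a\leq1$.
\end{proof}

\subsection{Generation by bounded subrelations}

\begin{df}
A \textbf{scheme} of radius $R_0$ consists of an $R_0$-dense Borel set $Z$ and Borel maps $p_1,\dots,p_r:X\to\Gamma$ with finite range. It defines bounded subrelations $\mathcal F_1,\dots,\mathcal F_r$ as follows. The points of $Z$ are singletons, and two points $x,x'\notin Z$ are $\mathcal F_i$-related when $p_i(x)x=p_i(x')x'$.

A point $x$ is \textbf{good} if $B_3x$ contains at most one point of $Z$, and $B_2x\setminus Z$ lies in one class of $\mathcal F_1\vee\dots\vee\mathcal F_r$. Otherwise $x$ is \textbf{bad}.
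\end{df}

\begin{lem}\label{lem:scheme}
Consider a free ergodic action of cost less than $r$. There is $R_0$ such that for every $\delta>0$, some scheme of radius $R_0$ has a bad set of measure less than $\delta$. For the action on $(\Omega,\nu)$, one can take $Z$ clopen and the $p_i$ continuous.
\end{lem}
\begin{proof}
Let $Z$ be a maximal $R_0$-separated set, with $R_0\geq6$. Its measure tends to $0$ as $R_0\to\infty$. So for large $R_0$, the normalized restriction of $\cR$ to $X\setminus Z$ has cost less than $r$, and is generated by $r$ transformations.

Write the orbit relation of the $i$-th transformation as an increasing union of finite relations $\mathcal F_i^n$. Let $p_i^n(x)x$ be the least point of the $\mathcal F_i^n$-class of $x$ for a fixed Borel order, with $p_i^n=1$ on $Z$. Apart from the finiteness of the ranges, these data form a scheme, and almost every point is good for all large $n$. Fix $n$ for which the bad set has measure less than $\delta$.

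Goodness of $x$ is witnessed by finitely many values $1_Z(\gamma x)$ and $p_i^n(\gamma x)$. So it suffices to approximate the $p_i^n$ almost everywhere by maps with finite range. On $\Omega$ we approximate them by continuous maps, and we approximate $Z$ by clopen sets $Z^m$. The clopen sets $Z^m\cup(\Omega\setminus B_{R_0}Z^m)$ are $R_0$-dense and still converge almost everywhere to $Z$.
\end{proof}

\begin{lem}\label{lem:repair}
For every $R_0$ there is $\varepsilon>0$ with the following property. Suppose that a free action has a scheme of radius $R_0$, and that for some $R$, every Borel set $A$ of bad points satisfies $\mu(A)\leq\varepsilon\mu(B_RA)$. Then the conclusion of Proposition \ref{prop:bounded} holds.
\end{lem}
\begin{proof}
Put $R_1=3R_0+4$, $k=2\abs{B_2}$ and $\varepsilon=1/(2k\abs{B_{R_1}})$.

Let $Z'$ be a maximal $1$-separated subset of $Z$. It is $(R_0+1)$-dense, so each of its points is within distance $2R_0+3$ of another one. Let $Z_1$ be a maximal $(2R_0+3)$-separated subset of $Z'$, and put $Z_2=Z'\setminus Z_1$. Both $Z_1$ and $Z_2$ are $R_1$-dense. For a set $A$ of bad points we get
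\[
\mu(Z_1\cap B_{R+R_1}A)\geq\mu(B_RA)/\abs{B_{R_1}}\geq2k\mu(A).
\]
By Lemma \ref{lem:matching}, each bad point can be given $k$ points of $Z_1$ at bounded distance, no point being given twice.

For each bad $x\notin Z'$ and each $x'\in B_2x\setminus Z'$, use two of the points $z,z'$ given to $x$ as follows. Add $z$ to the $\mathcal F_1$-class of $x$, add $z'$ to the $\mathcal F_1$-class of $x'$, and make $\{z,z'\}$ an $\mathcal F_2$-class. Add every unused point of $Z'$ to the $\mathcal F_1$-class of one of its neighbors, which lies outside $Z'$. Each point of $Z'$ was a singleton, and has been added exactly once to a nearby $\mathcal F_1$-class disjoint from $Z'$. So the new relations are bounded.

They connect any $x,x'\notin Z'$ with $\dist(x,x')\leq2$. For bad $x$ this holds by construction. For good $x$, maximality of $Z'$ gives $Z\cap B_2x\subseteq Z'$, so $x,x'\notin Z$ and they were already connected. No path has two consecutive points in $Z'$, and every point of $Z'$ is connected to a point outside $Z'$. Hence the new relations generate $\cR$.

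Finally, merge each class of the first relation which misses $Z_2$ into a class containing a point of $Z_2$ within distance $R_1$. The result is still bounded, and the points of $Z_2$ are singletons for the other relations.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bounded}]
Suppose first that $r>\Cost^*(\Gamma)$. Take $R_0$ from Lemma \ref{lem:scheme} applied to $(\Omega,\nu)$, then $\varepsilon$ from Lemma \ref{lem:repair}, and then a continuous scheme on $\Omega$ whose bad set has measure less than $\varepsilon/3$.

A witness of goodness of $\omega$ is a finite list of conditions of the form $\gamma\omega\in Z$, $\gamma\omega\notin Z$ or $p_i(\gamma\omega)\gamma=p_i(\gamma'\omega)\gamma'$. Each such list defines a clopen set. So finitely many lists cover the complement of a clopen set $W$ with $\nu(W)<\varepsilon/3$. Pull the scheme back to $X$ by the map $\phi$ of Lemma \ref{lem:sparse}. The witnesses pull back too, so all bad points lie in $\phi\inv(W)$, and Lemma \ref{lem:repair} applies.

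Suppose now that the action has spectral gap and $r>\Cost(\cR)$. Then it is ergodic, and there is $\kappa>0$ with $\mu(B_1A)\geq(1+\kappa)\mu(A)$ whenever $\mu(A)\leq1/2$. Take $R_0$ from Lemma \ref{lem:scheme} applied to $X$, then $\varepsilon$ from Lemma \ref{lem:repair}, and a scheme whose bad set has measure less than $\varepsilon/2$. If $(1+\kappa)^R\geq1/\varepsilon$, every set $A$ of bad points satisfies $\mu(B_RA)\geq\mu(A)/\varepsilon$. Again Lemma \ref{lem:repair} applies.
\end{proof}

\subsection{Computation of the rank}

\begin{proof}[Proof of Theorem \ref{thm:cost}]
By (F4) we have $\rk G\geq\rk[\cR]=\lfloor\Cost(\cR)\rfloor+1$, and clearly $\rk G\geq a$. For the upper bounds, let $r\geq a$ be an integer as in Proposition \ref{prop:bounded}. We must show that $\rk G\leq r$.

Let $v_k$ permute each $\cE_k$-class cyclically. These maps have finite order, their cocycles take finitely many values, and they generate $\cR$. Fix a prime $q\geq5$ dividing none of their orders, and a finite generating partition $\cP$. Call the $\cE_1$-classes \emph{blocks}, and let $b$ bound their sizes and diameters. In each block, mark one point which is fixed by $v_2,\dots,v_r$.

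Choose a maximal $R$-separated set. Assign each block to a point of this set nearest to its marked point, and let the columns be the unions of blocks assigned to the same point. The columns have bounded diameter, and each contains a ball of radius $R/2-b$. So the least height tends to infinity with $R$.

List the blocks of a column in some Borel order, each one being enumerated along $v_1$ from its marked point. For each point of the list, record whether it is marked, its $\cP$-atom, and the values of $c_{v_1},\dots,c_{v_r}$. This gives a word over an alphabet whose size $K$ does not depend on $R$. Now order the column by moving the first marked point to the end of the list and the other marked points to the beginning. Let $\cQ$ be the partition of the base according to the word. Conditions (a) and (b) of Proposition \ref{prop:main} hold.

A column of height $n$ has at least $n/b$ marked points, so we put $m_n=\lceil n/b\rceil-q-5$. Since $K^n\leq(m_n-2)!$ for all large $n$, condition (c) holds when $R$ is large.

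By Lemma \ref{lem:base}, there are $g_1,\dots,g_r\in G$ supported in the base whose classes topologically generate $G/[\Gamma]_1'$. Proposition \ref{prop:main} gives $s_1,\dots,s_r\in G$ such that the closure of $\langle s_1,\dots,s_r\rangle$ contains $[\Gamma]_1'$ and has dense image in $G/[\Gamma]_1'$. This closure is $G$.
\end{proof}

\begin{rmq}
The upper bound in terms of $\Cost^*(\Gamma)$ used ergodicity only to find $\cP$. It holds for every free action with a finite generating partition.
\end{rmq}

\section{The index map of a \texorpdfstring{$\Z^d$}{Zd}-action}\label{sec:Zd}

Fix a free ergodic action of $\Gamma=\Z^d$, with standard basis $e_1,\dots,e_d$ and the $\ell^1$ norm $\abs\cdot$ on $\R^d$. The index $I(g)=\int c_g\,d\mu$ is a homomorphism with $\abs{I(g)}\leq\norm g$, so it vanishes on $[\Gamma]_1'$. Since $\cR$ is hyperfinite, it is an increasing union of finite Borel subrelations $\cE_n$, $n\geq1$.

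\subsection{The kernel}

\begin{prop}\label{prop:kernel}
For every $g\in[\Gamma]_1$ we have $\inf\{\norm{g'}:g'\in g[\Gamma]_1'\}=\abs{I(g)}$.
\end{prop}
\begin{proof}
Only the inequality $\leq$ needs proof. For an $\cE_n$-class $E$, put $E^-=E\cap g\inv E$ and $E^+=gE^-$. On each $E^-$, replace $g$ by a bijection onto $E^+$ of least total displacement, and call the resulting transformation $g_n$. Then $\norm{g_n}\leq\norm g$, and $g\inv g_n$ preserves the $\cE_n$-classes. So $g_n\in g[\Gamma]_1'$ by (F1).

By Kantorovich--Rubinstein duality on the finite metric space $E$ (see \cite{Vil}), the least total displacement equals $\sum_{x\in E^-}(f_n(gx)-f_n(x))$ for some $1$-Lipschitz function $f_n$ on $E$. There are only countably many configurations up to translation, so $g_n$ and $f_n$ can be chosen Borel. Put $b_n(\gamma,x)=f_n(\gamma x)-f_n(x)$ if $(x,\gamma x)\in\cE_n$, and $b_n(\gamma,x)=0$ otherwise. Then $\abs{b_n(\gamma,x)}\leq\abs\gamma$, and
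\[
\norm{g_n}=\int_Xb_n(c_g(x),x)\,d\mu+\int_{\{x:\,(x,gx)\notin\cE_n\}}\abs{c_g}\,d\mu .
\]

The last term tends to $0$. Along a subsequence, each $b_n(\gamma,\cdot)$ converges weak$^*$ in $\LL^\infty$ to some $b(\gamma,\cdot)$ bounded by $\abs\gamma$. Splitting the first integral according to the value of $c_g$ and using dominated convergence, we get
\[
\norm{g_n}\longrightarrow\int_Xb(c_g(x),x)\,d\mu .
\]

The identity $b(\gamma+\delta,x)=b(\gamma,\delta x)+b(\delta,x)$ holds, because it holds for $b_n$ outside a set whose measure tends to $0$. So $\lambda(\gamma)=\int b(\gamma,\cdot)\,d\mu$ extends to a linear form on $\R^d$ of norm at most $1$. Exchanging $\gamma$ and $\delta$ in the identity, we also find
\[
b(c_g(x),\delta x)-b(c_g(x),x)=b(\delta,gx)-b(\delta,x).
\]
The right-hand side has integral $0$. Hence $\int b(c_g(x),\delta x)\,d\mu$ does not depend on $\delta$. Average over $\delta$ in large cubes. By the mean ergodic theorem and dominated convergence, this integral equals $\int\lambda(c_g)\,d\mu=\lambda(I(g))$, which is at most $\abs{I(g)}$.
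\end{proof}

Thus $I$ embeds $[\Gamma]_1/[\Gamma]_1'$ isometrically in $\R^d$. The quotient is a Polish group, so the range of $I$ is closed.

\subsection{The range}

\begin{prop}\label{prop:range}
If $d\geq2$, the index map is onto $\R^d$.
\end{prop}
\begin{proof}
By symmetry it suffices to show that the range contains $\alpha e_1$ for every $\alpha\in\R$. We first build an integer-valued flow with this mean.

Passing to a subsequence, assume that $\sum_n\mu\{x:(x,e_ix)\notin\cE_n\}<\infty$ for $i=1,2$. Put $\lambda(\gamma)=\alpha\gamma_2$, where $\gamma_2$ is the second coordinate of $\gamma$. Define $\theta_n:X\to\R/\Z$ by $\theta_n(\gamma y)=\lambda(\gamma)$ when $y$ is the least point of the $\cE_n$-class of $\gamma y$, and put $\theta_0=0$. Let $f_n:X\to[0,1)$ lift $\theta_n-\theta_{n-1}$. For $n\geq2$ we have $f_n(e_ix)=f_n(x)$ whenever $(x,e_ix)\in\cE_{n-1}$. So for $i=1,2$, the series in
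\[
b_i(x)=\lambda(e_i)-\sum_{n\geq1}\big(f_n(e_ix)-f_n(x)\big)
\]
converges in $\LL^1$ and has almost surely finitely many nonzero terms. Its $N$-th partial sum is congruent to $\theta_N(e_ix)-\theta_N(x)$ modulo $1$, and this is $\lambda(e_i)$ for large $N$. Thus $b_1$ and $b_2$ are integer-valued, with integrals $0$ and $\alpha$, and
\begin{equation}\label{eq:closed}
b_2(e_1x)-b_2(x)=b_1(e_2x)-b_1(x).
\end{equation}

For each $x$, draw $b_2(x)$ arrows from $(-e_1)x$ to $x$, and $-b_1(x)$ arrows from $(-e_2)x$ to $x$. A negative number of arrows means that they are reversed. By \eqref{eq:closed}, every point has as many incoming as outgoing arrows. Numbering the outgoing arrows at each point identifies the set $\tilde X$ of arrows with a subset of $X\times\{1,2,\dots\}$ of finite measure. The displacement $c:\tilde X\to\{\pm e_1,\pm e_2\}$ has integral $\alpha e_1$. Matching incoming with outgoing arrows at each point gives a measure-preserving bijection $F$ of $\tilde X$.

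Let $\tilde X_j$ be the union of the $F$-orbits on which the least second coordinate is $j$. The first return map of $F$ to $\tilde X_j\cap(X\times\{j\})$, extended by the identity, defines an element $g_j\in[\cR]$. Its cocycle is the sum of $c$ along the excursion. By Kac's formula, $g_j\in[\Gamma]_1$ and $I(g_j)=\int_{\tilde X_j}c$. Hence $I(g_1\cdots g_j)\to\alpha e_1$, and we conclude because the range of $I$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Zd}]
The two propositions identify the quotient with $\R^d$, which has topological rank $d+1$ by Kronecker's theorem. The group $\Z^d$ has fixed price $1$, and for its free ergodic actions Rokhlin entropy is the usual entropy. So Theorem \ref{thm:cost} gives $\rk[\Z^d]_1=d+1$ when the entropy is finite.

Conversely, as in \cite{LM18,LM21}, the cocycles of finitely many topological generators define a generating partition, by Lemmas \ref{lem:cocycle} and \ref{lem:dense}. This partition has finite entropy by \eqref{eq:gibbs}, applied to each coordinate.
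\end{proof}

\section{Further remarks and questions}\label{sec:further}

\subsection{The rank is not determined by the cost in general}

In this subsection actions need not be free, and $\dist$ is the Schreier distance. Fact (F4) and Lemma \ref{lem:dense} remain valid for aperiodic actions.

\begin{prop}\label{prop:sharp}
Let $\Lambda$ be an infinite finitely generated group. Let $\beta$ be a free $\Lambda$-action, let $\alpha$ be a free or trivial one, and let $\varepsilon>0$. Then $\Gamma=\Lambda*\Z$ has an ergodic action with a finite generating partition, free if $\alpha$ is free, such that
\[
\Cost(\cR)\leq\Cost(\alpha)+1+\varepsilon\quad\text{and}\quad\rk[\Gamma]_1'\geq\Cost(\beta).
\]
\end{prop}
\begin{proof}
Partition $X$ into non-null sets $A_0,A_1,\dots$ with $(1-\mu(A_0))\Cost(\beta)\leq\varepsilon$. Let $\Lambda$ act by a copy of $\alpha$ on $A_0$, and by a copy of $\beta$ on each other $A_n$. Whichever $T\in\Aut(X,\mu)$ we choose as the generator of $\Z$, the bound on the cost holds. Put $L_n=\lceil n/\mu(A_n)\rceil$. For the weak topology, a generic $T$ has the following three properties.

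First, $T$ is ergodic of entropy zero, so it has a finite generating partition.

Second, the orbit relations of $\Lambda$ and $T$ form a free product, and the $\Gamma$-action is free if $\alpha$ is. This follows from T\"ornquist's theorem \cite{Tor}: if $\Lambda$ acts freely, then so does $\Lambda*\langle T\rangle$ for generic $T$. When $\alpha$ is trivial, we apply it after replacing $\alpha$ by $\beta$.

Third, $\mu(B_{L_n}A_n)<(1+1/n)\mu(A_n)$ for infinitely many $n$. Indeed, for each $n$ this is an open condition on $T$, and it holds when $TA_n=A_n$. Every $T$ is the limit of the maps $T_{X\setminus A_n}$, which preserve $A_n$.

Fix such a $T$. Let $\mathcal S_n$ be the relation generated by $T$ and by the restriction of $\Lambda$ to $X\setminus A_n$. By additivity of cost,
\[
\Cost(\cR)=\Cost(\mathcal S_n)+\mu(A_n)\Cost(\beta).
\]
Let $s_1,\dots,s_r$ topologically generate $[\Gamma]_1'$. They generate $\cR$ by Lemma \ref{lem:dense}. We have $(x,s_kx)\in\mathcal S_n$ unless $x\in B_{L_n}A_n$ or $\dist(x,s_kx)>L_n$. Adding the exceptional edges to a graphing of $\mathcal S_n$ gives a graphing of $\cR$. So for infinitely many $n$,
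\[
\mu(A_n)\Cost(\beta)\leq r(1+1/n)\mu(A_n)+\frac1{L_n}\sum_k\norm{s_k}.
\]
Dividing by $\mu(A_n)$ and letting $n\to\infty$ gives $r\geq\Cost(\beta)$.
\end{proof}

With $\Lambda=\mathbb F_k$ and $\alpha$ trivial, we obtain ergodic actions of finite Rokhlin entropy and cost less than $2$ for which $\rk[\Gamma]_1'\geq k$. So freeness cannot be removed from the formula of Theorem \ref{thm:cost}.

Next, suppose that a finitely generated group $\Lambda_0$ has free actions of costs $c<c'$, as announced in \cite{OAI}. The free product of $k$ copies of $\Lambda_0$ then has free actions of costs $kc$ and $kc'$, by \cite[Appendix]{IPP} and additivity. The proposition now gives free ergodic actions of finite Rokhlin entropy for which $\rk[\Gamma]_1'-\Cost(\cR)$ is arbitrarily large.

\subsection{The role of ergodicity}

Theorem 1 of \cite{LM21} is stated for all aperiodic actions. Theorem \ref{thm:formula} shows that its implication from finite Rokhlin entropy to finite rank needs ergodicity, or a stronger hypothesis on the entropy. Indeed, the disjoint union of Bernoulli shifts of entropy $n^2$ with weights $2^{-n}$, $n\geq1$, has a generating partition of finite entropy. Yet its derived $\LL^1$ full group has infinite rank.

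\subsection{Questions}

For a group without fixed price and an action without spectral gap, Theorem \ref{thm:cost} only gives two bounds.

\begin{qu}
Which invariant of a free ergodic action of finite Rokhlin entropy computes $\rk[\Gamma]_1'$ in general?
\end{qu}

For groups of fixed price, Theorem \ref{thm:cost} reduces the computation of $\rk[\Gamma]_1$ to that of the abelianization. Proposition \ref{prop:kernel} relies on the commutativity of $\Z^d$.

\begin{qu}
For which amenable groups $\Gamma$ is $[\Gamma]_1/[\Gamma]_1'$ topologically finitely generated for every free ergodic action?
\end{qu}

\end{document}
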